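\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fix}{fix}

\title[Transversals of least perimeter]{Transversals of least perimeter and short proofs of the Ortega--Scarparo theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ortega and Scarparo proved that an odometer of a countable amenable group is almost finite if and only if it is essentially free. The hard step is to find F\o lner sets of coset representatives, and the known proof of this step uses Weiss's monotiles and the Ornstein--Weiss Rokhlin lemma. We show by one exchange and one average that coset representatives of nearly least perimeter are automatically F\o lner. This gives a short, self-contained proof of the full theorem. We also give direct proofs of their other two theorems, on the almost finiteness and the homology of Cantor minimal dihedral systems.
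\end{abstract}

\maketitle

\section{Introduction}

An action of a group $\G$ on the Cantor set $X$ is \emph{almost finite} if, for every nonempty finite $K\subset\G$ and every $\varepsilon>0$, there is a finite partition
\begin{equation}\label{castle}
X=\bigsqcup_i\bigsqcup_{h\in S_i}hV_i
\end{equation}
in which the sets $V_i$ are clopen and the finite \emph{shapes} $S_i\subset\G$ satisfy $|KS_i\triangle S_i|<\varepsilon|S_i|$. This is the definition used for actions in \cite{OS}. It agrees with Matui's definition \cite{M12} for the transformation groupoid \cite[Lemma 5.2]{Su}. We write $\Fix_g$ for the set of points of $X$ fixed by $g$.

Let $\G_1>\G_2>\cdots$ be a strictly decreasing chain of finite index subgroups of $\G$, not necessarily normal. Its \emph{odometer} is the action on $X=\varprojlim\G/\G_n$. There is a unique invariant probability measure $\mu$, which gives equal mass to the cylinders $\{x:x_n=q\}$, $q\in\G/\G_n$. The odometer is \emph{essentially free} if $\mu(\Fix_g)=0$ for all $g\ne e$. A \emph{transversal} for a subgroup is a complete set of left coset representatives.

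Our main subject is the following theorem.

\begin{theorem}[{\cite[Theorem 2.5]{OS}}]\label{A}
For an odometer $X=\varprojlim\G/\G_n$ of a countable amenable group $\G$, the following are equivalent.
\begin{enumerate}
\item[(i)] The action is essentially free.
\item[(ii)] There is a F\o lner sequence $(T_n)$ for $\G$ such that each $T_n$ is a transversal for $\G_n$.
\item[(iii)] The action is almost finite.
\item[(iv)] $C(X)\rtimes\G$ has a unique tracial state.
\end{enumerate}
\end{theorem}

The other two theorems concern the infinite dihedral group
\[
D=\Z\rtimes\Z_2=\langle\varphi,\sigma\mid\sigma^2=e,\ \sigma\varphi\sigma=\varphi^{-1}\rangle .
\]

\begin{theorem}[{\cite[Theorem 2.10]{OS}}]\label{B}
Every minimal action of $D$ on the Cantor set is almost finite.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.6]{OS}}]\label{C}
Let $D$ act minimally on the Cantor set $X$. Put $H_n=H_n(D,C(X,\Z))$ and $L=(1+\sigma_*)H_0(\Z,C(X,\Z))$, where $\Z=\langle\varphi\rangle$.
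\begin{enumerate}
\item[(i)] If $\varphi$ is not minimal, then $X=Y\sqcup\sigma Y$ for a clopen $\varphi$-invariant set $Y$ on which $\varphi$ is minimal. Moreover $H_0\cong H_0(\Z,C(Y,\Z))$, $H_1\cong\Z$, and $H_n=0$ for $n\ge2$.
\item[(ii)] If $\varphi$ is minimal and the action is free, then $H_0\cong\Z_2\oplus L$ and $H_n=0$ for $n\ge1$.
\item[(iii)] If the action is not free, then $H_0\cong L$, and for $n\geq 1$ we have $H_{2n}=0$ and $H_{2n-1}\cong C(\Fix_\sigma\sqcup\Fix_{\varphi\sigma},\Z_2)$.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
The difficulty in Theorem \ref{A} is (i)$\Rightarrow$(ii). Ortega and Scarparo quote it from Kar, Kropholler and Nikolov \cite[Theorem 7]{KKN}, who state it for finitely generated groups. The proof in \cite{KKN} takes a F\o lner monotile from Weiss's theorem \cite{W}, applies the Ornstein--Weiss Rokhlin lemma \cite{OW} to it, approximates the resulting measurable tower by cylinders, and corrects the errors. Ab\'ert, Jaikin-Zapirain and Nikolov \cite[Section 4]{AJN} gave a shorter, elementary proof of Weiss's theorem, which is the case of \emph{normal} chains. They use a covering lemma to reduce the boundary by a fixed factor, and then iterate down the chain. The equivalence (i)$\Leftrightarrow$(iv) is quoted in \cite{OS} from \cite{KTT}.

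The proof of Theorem \ref{B} in \cite{OS} uses topological freeness, Baire's theorem, the structure of the action when $\varphi$ is not minimal, the symmetric Kakutani--Rokhlin partitions of \cite{BEK}, and a special F\o lner sequence. The proof of Theorem \ref{C} follows the $K$-theory computations of \cite{BEK,Th}. It uses the Mayer--Vietoris sequence of a free product and the theory of pure subgroups.

Much more general results on almost finiteness are now known. Li and Ma \cite{LM} treat virtually cyclic groups. Gardella, Geffen, Gesing, Kopsacheilis and Naryshkin \cite{G+} show that an essentially free Cantor action of an amenable group is almost finite if it has dynamical comparison, and Glasner and Liu \cite{GL} show that comparison always holds. These proofs are considerably longer than the direct ones above, which are the simplest we know of.

\subsection*{What is new}
The three theorems are known. The contribution is in their proofs.
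\begin{itemize}
\item For Theorem \ref{A}, Lemma \ref{key} replaces the results of \cite{KKN,OW,W}. It needs no tiling theorem, covering lemma or iteration, and assumes neither normality nor finite generation. It also gives more than (ii): \emph{every} sequence of transversals of nearly least perimeter is F\o lner, with an explicit bound.
\item For Theorem \ref{B}, we make the translates of one small clopen set disjoint, in order of word length. The shapes are then automatically long intervals. None of the five ingredients listed above is needed.
\item For Theorem \ref{C}, one explicit chain complex and two formulas for involutions replace the Mayer--Vietoris sequence and the clopen covering arguments.
\end{itemize}

The idea of Lemma \ref{key} is borrowed from the calculus of variations, where a minimiser is compared with a competitor that differs from it only in one region. The partition in Section \ref{dihedral} is a Voronoi partition. The other implications in Theorem \ref{A} are standard, and we prove them so that nothing is left to a citation. Our treatment of $H_0$ streamlines the computation in \cite{OS}.

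\section{Odometers: proof of Theorem \ref{A}}

Fix weights $w(g)>0$ with $\sum_{g\in\G}w(g)=1$. Define the \emph{perimeter} of a finite set $F\subset\G$ by
\[
P(F)=\sum_{g\in\G}w(g)\,|gF\setminus F|.
\]
Since $|gF\triangle F|=2|gF\setminus F|\le 2|F|$, a sequence $(F_n)$ is F\o lner if and only if $P(F_n)/|F_n|\to0$. For a finite $\G$-set $Q$, let $\fix_Q(g)$ be the proportion of points of $Q$ fixed by $g$.

\begin{lemma}\label{key}
Let $Q=\G/\Lambda$ be finite and let $\eta\ge0$. Let $T$ be a transversal for $\Lambda$ such that $P(T)\le P(T')+\eta$ for every transversal $T'$. Then, for every nonempty finite $F\subset\G$,
\[
\frac{P(T)}{|T|}\le\frac{2P(F)+\eta}{|F|}+\sum_{k\in F^{-1}F\setminus\{e\}}\fix_Q(k).
\]
\end{lemma}

\begin{proof}
Let $t(x)\in T$ be the representative of $x\in Q$. Call $(g,x)\in\G\times Q$ a \emph{defect at $x$}, of weight $w(g)$, if $g\,t(x)\ne t(gx)$, that is, if $g\,t(x)\notin T$. Let $d(x)\le1$ be the total weight of the defects at $x$. Then $P(T)=\sum_{x\in Q}d(x)$.

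\emph{Exchange.} Suppose that no element of $F^{-1}F\setminus\{e\}$ fixes $q\in Q$, so that the cosets $fq$, $f\in F$, are distinct. Form a new transversal $T'$ by replacing the representative of each $fq$ with $f\,t(q)$. Fix $g$, and consider the defects $(g,x)$ of $T'$.
\begin{itemize}
\item If $x=fq$ with $f\in F$, then $gf\notin F$. There are at most $|gF\setminus F|$ such $x$.
\item If $x\notin Fq$ and $gx\in Fq$, then $gx\in(F\setminus gF)q$. There are at most $|F\setminus gF|=|gF\setminus F|$ such $x$.
\item If $x\notin Fq$ and $gx\notin Fq$, then $(g,x)$ was already a defect of $T$.
\end{itemize}
Hence $P(T')\le2P(F)+\sum_{x\notin Fq}d(x)$. Since $P(T)\le P(T')+\eta$, we obtain
\begin{equation}\label{local}
\sum_{f\in F}d(fq)\le2P(F)+\eta.
\end{equation}

\emph{Average.} The remaining points $q$ make up a proportion at most $\sum_{k\in F^{-1}F\setminus\{e\}}\fix_Q(k)$ of $Q$, and for them the left side of \eqref{local} is at most $|F|$. As each $f$ permutes $Q$, the average of that left side over all $q\in Q$ is $|F|\,P(T)/|T|$. Dividing by $|F|$ gives the result.
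\end{proof}

Put $Q_n=\G/\G_n$. The set $\Fix_g$ is the decreasing intersection of the sets $\{x:gx_n=x_n\}$, so
\begin{equation}\label{farber}
\mu(\Fix_g)=\lim_n\fix_{Q_n}(g).
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
(i)$\Rightarrow$(ii). Choose a transversal $T_n$ for $\G_n$ whose perimeter is within $1/n$ of the infimum. By Lemma \ref{key} and \eqref{farber},
\[
\limsup_n\frac{P(T_n)}{|T_n|}\le\frac{2P(F)}{|F|}
\]
for every nonempty finite $F$. By amenability the right side can be made arbitrarily small.

(ii)$\Rightarrow$(iii). Let $V_n=\{x:x_n=\G_n\}$. For large $n$, the partition $X=\bigsqcup_{h\in T_n}hV_n$ is as required.

(iii)$\Rightarrow$(i). Let $g\ne e$, and take a partition \eqref{castle} for $K=\{g\}$ and $\varepsilon$. If $h,gh\in S_i$, then $hV_i$ is disjoint from $ghV_i$, so it contains no fixed point of $g$. Therefore
\[
\mu(\Fix_g)\le\sum_i|gS_i\setminus S_i|\,\mu(V_i)\le\varepsilon\sum_i|S_i|\,\mu(V_i)=\varepsilon .
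\]

It remains to treat (iv). The full and reduced crossed products agree, since $\G$ is amenable. Let $u_g$ be the canonical unitaries. There is always the tracial state $\tau_0$ given by $\tau_0(fu_g)=\delta_{g,e}\int f\,d\mu$ for $f\in C(X)$.

(i)$\Rightarrow$(iv). A tracial state $\tau$ restricts on $C(X)$ to an invariant measure, hence to $\mu$. Let $p_q$ be the indicator function of the cylinder of $q\in Q_n$. Then $\tau(fu_g)=\sum_q\tau(p_qfu_gp_q)$. Each term has modulus at most $\|f\|/|Q_n|$, and it vanishes unless $gq=q$, because $p_qfu_gp_q=fp_qp_{gq}u_g$. So $|\tau(fu_g)|\le\|f\|\fix_{Q_n}(g)\to0$ for $g\ne e$, and $\tau=\tau_0$.

(iv)$\Rightarrow$(i). For $x\in X$, let the crossed product act on $\ell^2(\G x)$ by $f\delta_y=f(y)\delta_y$ and $u_g\delta_y=\delta_{gy}$. Put $\omega_x(c)=\langle c\delta_x,\delta_x\rangle$. We have $\omega_x(fu_g)=f(x)1_{\Fix_g}(x)$, so by uniform approximation $x\mapsto\omega_x(c)$ is Borel for every $c$. Also $\omega_x(fc)=\omega_x(cf)$ and $\omega_x(u_g^*cu_g)=\omega_{gx}(c)$. Hence $\tau_1=\int\omega_x\,d\mu(x)$ is a tracial state. By uniqueness, $\mu(\Fix_g)=\tau_1(u_g)=\tau_0(u_g)=0$ for $g\ne e$.
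\end{proof}

\section{Dihedral systems: proof of Theorem \ref{B}}\label{dihedral}

Put $a=\sigma$ and $b=\varphi\sigma$, so that $D=\langle a,b\mid a^2=b^2=e\rangle$ and $\varphi=ba$. Each $g\in D$ is a unique alternating word in $a,b$. Let $|g|$ be its length, and let $B_N=\{g:|g|\le N\}$. Joining each $g$ to $ag$ and $bg$ makes $D$ into a line:
\[
\dots,\ bab,\ ab,\ b,\ e,\ a,\ ba,\ aba,\ \dots
\]
If $S$ is a finite interval of this line and $\emptyset\ne K\subset B_r$, then $|KS\triangle S|\le2|KS\setminus S|\le4r$. So it suffices to find, for each $N$, a partition \eqref{castle} whose shapes are intervals containing $B_N$.

\begin{proof}[Proof of Theorem \ref{B}]
Take any orbit, and join each of its points $y$ to $ay$ and $by$. This graph is infinite, connected and locally finite, so it contains a path with $2N+1$ distinct vertices. The steps of the path alternate between $a$ and $b$. Thus, if $x$ is its midpoint, the points $gx$, $g\in B_N$, are distinct. Choose a clopen set $U\ni x$ such that the sets $gU$, $g\in B_N$, are disjoint.

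Order $D$ by length, breaking ties arbitrarily, and put
\[
W_g=gU\setminus\bigcup_{h<g}hU,\qquad S(u)=\{g\in D:gu\in W_g\}\quad(u\in U).
\]
By minimality and compactness, the clopen sets $W_g$ partition $X$, and only finitely many of them are nonempty. So $u\mapsto S(u)$ is locally constant and takes finitely many values, all finite sets. The clopen sets $V_S=\{u\in U:S(u)=S\}$ satisfy $W_g=\bigsqcup_{S\ni g}gV_S$, whence
\[
X=\bigsqcup_S\bigsqcup_{g\in S}gV_S .
\]

Each $S(u)$ contains $B_N$, by the choice of $U$. To see that it is an interval, let $g\notin S(u)$ and let $s\in\{a,b\}$ satisfy $|sg|>|g|$. We must show that $sg\notin S(u)$. We have $gu\in hU$ for some $h<g$. Either $h$ is shorter than $g$, or it is the other word of the same length and so begins with $s$. In both cases $|sh|<|sg|$. Since $sgu\in shU$, it follows that $sg\notin S(u)$.
\end{proof}

\section{Homology: proof of Theorem \ref{C}}

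Let $M=C(X,\Z)$, with $gf=f\circ g^{-1}$. All $D$-orbits are infinite, so $\varphi$ has no periodic points. Every element outside $\langle\varphi\rangle$ is conjugate to $a$ or $b$. Hence the action is free exactly when $\Fix_a=\Fix_b=\emptyset$.

\begin{lemma}\label{inv}
Let $s\in\{a,b\}$ act on $M$.
\begin{enumerate}
\item[(1)] $\ker(1+s)=(1-s)M$.
\item[(2)] Restriction modulo $2$ induces an isomorphism $\ker(1-s)/(1+s)M\cong C(\Fix_s,\Z_2)$. In particular, $1\in(1+s)M$ if and only if $\Fix_s=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $sf=-f$, then $f=(1-s)\max(f,0)$. The other inclusion is clear.

(2) The map is well defined because $(1+s)f=2f$ on $\Fix_s$. A clopen subset of $\Fix_s$ has the form $U\cap\Fix_s$ with $U$ clopen in $X$, and its indicator is the image of $1_{U\cap sU}$. So the map is onto. Now suppose that $sf=f$ and that $f$ is even on $\Fix_s$. Regard $X$ as a subset of $\mathbb R$, and put
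\[
h(x)=\lceil f(x)/2\rceil\ \text{ if }x<sx,\qquad h(x)=\lfloor f(x)/2\rfloor\ \text{ otherwise}.
\]
The two formulas agree near $\Fix_s$, so $h$ is continuous, and $(1+s)h=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose first that $\varphi$ is not minimal, and let $Y\ne X$ be a minimal set of $\varphi$. Then $aY$ is also a minimal set of $\varphi$. The set $Y\cup aY$ is closed and $D$-invariant, so it equals $X$. Thus $Y\ne aY$, and therefore $X=Y\sqcup aY$. Both $a$ and $b$ swap the two pieces, so the action is free. The module $M$ is induced from the $\langle\varphi\rangle$-module $C(Y,\Z)$, so $H_n\cong H_n(\Z,C(Y,\Z))$ by Shapiro's lemma \cite[III.6.2]{Br}. This group vanishes for $n\ge2$, and for $n=1$ it is the group $\Z$ of $\varphi$-invariant functions on $Y$. This proves (i).

From now on $\varphi$ is minimal, so continuous $\varphi$-invariant functions are constant.

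\smallskip
\emph{Positive degrees.} For a $D$-module $E$, consider the complex
\begin{equation}\label{complex}
E\xleftarrow{\ (1-a,\;1-b)\ }E^2\xleftarrow{(1+a)\oplus(1+b)}E^2\xleftarrow{(1-a)\oplus(1-b)}E^2\xleftarrow{(1+a)\oplus(1+b)}\cdots .
\end{equation}
For $E=\Z D$ this is a resolution of $\Z$ by free right modules. Indeed, $\ker(1\pm s)=(1\mp s)\Z D$ for $s=a,b$, and the augmentation ideal is $(1-a)\Z D+(1-b)\Z D$. This sum is direct: an element $k$ of both summands satisfies $ak=bk=-k$, so it is $\varphi$-invariant and finitely supported, hence zero. Tensoring with $M$ shows that $H_*$ is the homology of \eqref{complex} for $E=M$.

In the same way $(1-a)M\cap(1-b)M=0$, because $ak=bk=-k$ forces $k$ to be constant, hence zero. So the first map has kernel $\ker(1-a)\oplus\ker(1-b)$. Lemma \ref{inv} now gives, for all $n\ge1$,
\[
H_{2n}=0,\qquad H_{2n-1}\cong C(\Fix_a,\Z_2)\oplus C(\Fix_b,\Z_2).
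\]

\smallskip
\emph{Degree zero.} We have $H_0=M/((1-a)M+(1-b)M)$ and $H_0(\Z,M)=M/(1-\varphi)M$. Since $(1-\varphi)M=(a-b)M$, both $a$ and $b$ act on $H_0(\Z,M)$ as $\sigma_*$. So $\theta[f]=[(1+a)f]$ defines a surjection $\theta\colon H_0\to L$. The substitution $p=f-h$, $q=-h$ turns the equation $(1+a)f=(a-b)h$ into $(1+a)p=(1+b)q$. Hence
\[
\ker\theta=\{[p-q]:p,q\in M,\ (1+a)p=(1+b)q\}.
\]
For such a pair, the common value $c=(1+a)p=(1+b)q$ is invariant under $a$ and $b$, so it is a constant.

We claim that $[p-q]=0$ if and only if $c$ is even. If $c=2m$, then $p-m\in(1-a)M$ and $q-m\in(1-b)M$ by Lemma \ref{inv}(1), so $[p-q]=0$. Conversely, if $[p-q]=0$, there is an $r$ in both $p+(1-a)M$ and $q+(1-b)M$. Then $(1+a)r=c=(1+b)r$. So $ar=br$, the function $r$ is constant, and $c=2r$.

By Lemma \ref{inv}(2), an odd $c$ occurs exactly when the action is free. Thus $\theta$ is an isomorphism if the action is not free, which proves (iii). If the action is free, then $\ker\theta=\{0,z\}\cong\Z_2$, and it remains to split off this kernel.

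The group $H_0(\Z,M)$ has no $2$-torsion. Indeed, if $2f=(1-\varphi)h$, then $h$ is constant modulo $2$, so $f=(1-\varphi)\lfloor h/2\rfloor$. Consequently $z\notin2H_0$, since $z=2y$ would give $y\in\ker\theta$ and so $z=0$. As $H_0/2H_0$ is a vector space over $\Z_2$, there is a homomorphism $\lambda\colon H_0\to\Z_2$ with $\lambda(z)=1$. Then $(\lambda,\theta)\colon H_0\to\Z_2\oplus L$ is an isomorphism, which proves (ii).
\end{proof}

For completeness we derive the consequence for Matui's HK conjecture \cite{M16} that is drawn in \cite[Remark 3.8]{OS}. The $K$-groups involved were computed in \cite{BEK,Th}. We use only the general exact sequence of Natsume and Pimsner \cite{N,P}: for an action of $D=\langle a\rangle*\langle b\rangle$ on a separable $C^*$-algebra $A$, with $A_s=A\rtimes\langle s\rangle$, there is a cyclic exact sequence
\[
\cdots\to K_i(A)\xrightarrow{\ (j_a,-j_b)\ }K_i(A_a)\oplus K_i(A_b)\to K_i(A\rtimes D)\to K_{i-1}(A)\to\cdots,
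\]
where $j_s$ is induced by the inclusion $A\subset A_s$.

\begin{corollary}
A minimal action of $D$ on the Cantor set satisfies $K_i(C(X)\rtimes D)\cong\bigoplus_{n\ge0}H_{2n+i}$ for both $i=0,1$ if and only if it is free.
\end{corollary}

\begin{proof}
Take $A=C(X)$. Finite $s$-invariant clopen partitions show that $A$ and $A_s$ are AF, so their $K_1$-groups vanish. Hence $K_1(A\rtimes D)$ and $K_0(A\rtimes D)$ are respectively the kernel and cokernel of $(j_a,-j_b)$ on $K_0(A)=M$. The regular representation $A_s\to M_2(A)$ sends $f\in A$ to $\operatorname{diag}(f,sf)$, so $\ker j_s\subset\ker(1+s)=(1-s)M$.

If the action is not free, then $\varphi$ is minimal, so $K_1(A\rtimes D)\subset(1-a)M\cap(1-b)M=0$. But $H_1\ne0$ by Theorem \ref{C}.

If the action is free, then $X=Z\sqcup sZ$ for the clopen set $Z=\{x:x<sx\}$. So $A_s\cong M_2(C(Z))$ and $j_s(f)=(f+sf)|_Z$. Thus $j_s$ is onto with kernel $(1-s)M$. It follows that $K_0(A\rtimes D)\cong H_0$ and
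\[
K_1(A\rtimes D)\cong\{k\in M:ak=bk=-k\}.
\]
This last group is $0$ if $\varphi$ is minimal and is $\Z(1_Y-1_{aY})$ otherwise. In both cases it is isomorphic to $H_1$, and $H_n=0$ for $n\ge2$.
\end{proof}

\end{document}
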